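\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,esint}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Stability, Instability and Convergence of the Ricci Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that, apart from some exceptional spectral cases, a closed Einstein manifold of positive Ricci curvature is stable under the Ricci iteration if and only if it locally maximises Perelman's entropy, that is, if and only if it is stable under the Ricci flow. No integrability is assumed. We also prove the conjecture of Buttsworth and Hallgren that the Fubini-Study metric is unstable under the Ricci iteration. Finally, we show that every rotationally symmetric metric of positive Ricci curvature on a sphere starts, after scaling, a Ricci iteration which converges to a round metric.
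\end{abstract}

\section{Introduction}
A sequence of Riemannian metrics on a closed manifold $M$ is called a Ricci iteration if
\begin{equation}\label{RI}
\Ric(g_{i+1})=g_i
\end{equation}
for each $i$. It is called ancient if it is indexed by the non-positive integers. Rubinstein \cite{Rub} proposed \eqref{RI} as a discrete counterpart of the Ricci flow. Its time step is comparable with the whole lifespan of the flow, so it is not clear in advance that the two should behave alike. On K\"ahler-Einstein Fano manifolds they do, provided that the metrics are K\"ahler \cite{DR}. For homogeneous metrics, the iteration has been analysed in \cite{PR,BPRZ}.

Buttsworth and Hallgren \cite{BH} studied \eqref{RI} with neither of these assumptions. They proved that a metric with $\Ric(g)=g$ attracts nearby iterations, up to diffeomorphisms, whenever the linearised iteration is a strict contraction. Their argument does not apply when the Lichnerowicz Laplacian has the eigenvalue $-2$ on divergence-free tensors. This happens at every Einstein metric with infinitesimal Einstein deformations. It also happens at the Fubini-Study metric, which they conjectured to be unstable.

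For the Ricci flow, these neutral cases are decided by Perelman's entropy $\nu$ \cite{Per}. Following work of Haslhofer and M\"uller \cite{HM} on Ricci-flat metrics, Kr\"oncke \cite{Kro1,Kro2} showed that local maxima of $\nu$ are stable under the flow, and that all other positive Einstein metrics emit ancient flows. He also showed that the Fubini-Study metric is of the second kind; see also \cite{KS}. These proofs use the monotonicity of $\nu$, which is not available for \eqref{RI}.

In this paper, we show that $\nu$ nevertheless controls the Ricci iteration. Theorem \ref{MT} gives a necessary and sufficient condition for stability which includes the neutral case, and in the stable case it gives convergence without diffeomorphisms. Corollary \ref{MC} identifies this condition with stability under the flow. Theorem \ref{KE} proves the conjecture of \cite{BH}. We use the Lyapunov-Schmidt reduction and the \L ojasiewicz inequality, as in \cite{Sim,HM,Kro1}. The key observation is that a step of the iteration agrees, up to a small relative error, with a gradient step for the reduced entropy.

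We also prove a global result. Theorem \ref{GC} is a discrete analogue of Hamilton's theorem \cite{Ham82} for rotationally symmetric metrics in all dimensions. It rests on a maximum principle which shows that inverting the Ricci curvature improves pinching. To our knowledge, it is the first global convergence theorem for \eqref{RI} in a class of metrics which are neither K\"ahler nor homogeneous. We have not been able to remove the symmetry assumption.

Section 2 fixes notation and constructs the reduced entropy. Section 3 contains the stability criterion, Section 4 the instability theorem for K\"ahler-Einstein metrics, and Section 5 the global convergence theorem. In Section 6, we apply the local results to symmetric spaces.

\section{Preliminaries and Notation}
Except in Section 5, $(M,g)$ is closed and connected, has dimension $n\ge3$, and satisfies $\Ric(g)=g$. As in \cite{BH}, $\Delta=\tr\nabla^2$, the Lichnerowicz Laplacian $\Delta_L$ has leading term $\Delta$, and $\delta$ is minus the divergence. We write $R$ for scalar curvature and $\fint$ for the average over $(M,g)$. Put
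$$L=-\tfrac12\Delta_L,\qquad S=\Big\{h\in S^2T^*M:\ \delta h=0,\ \fint\tr h=0\Big\}.$$
We use the standard identities \cite{Bes}
$$L(vg)=-\tfrac12(\Delta v)g,\qquad L\nabla^2v=-\tfrac12\nabla^2\Delta v,\qquad \tr Lh=-\tfrac12\Delta\tr h,$$
as well as the following formulas for the variations of curvature in a direction $h\in S$:
\begin{equation}\label{lin}
\Ric'(h)=Lh-\tfrac12\nabla^2\tr h,\qquad R'(h)=-\Delta\tr h-\tr h.
\end{equation}
The operator $L$ preserves $S$, and we denote its spectrum on $S$ by $\Sigma$. The hypotheses of the stability theorem in \cite{BH} amount to $\Sigma\cap[-1,1]=\emptyset$.

We normalise the $L^2$ product by $\langle h,k\rangle=\frac12\fint\langle h,k\rangle_g$. On symmetric tensors we use the $H^r$ norms $\|h\|_r^2=\langle(C_0+L)^rh,h\rangle$, with $C_0$ large. Fix an integer $s\ge n+3$ and write $\|\cdot\|=\|\cdot\|_s$. Let $S^r$ be the $H^r$ completion of $S$, and let $\cV^r$ consist of the $H^r$ vector fields which are $L^2$-orthogonal to the Killing fields. By \cite{BE}, there is an orthogonal splitting
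\begin{equation}\label{split}
H^r(S^2T^*M)=S^r\oplus\R g\oplus\{\Lie_Xg:X\in\cV^{r+1}\}.
\end{equation}
Let $\Pi$ be the projection onto $S^r$. For a small vector field $X$, let $e_X$ be the diffeomorphism $p\mapsto\exp_pX(p)$. Each diffeomorphism close to the identity has the form $I\circ e_X$, where $I$ is an isometry of $g$ and $X$ is small and orthogonal to the Killing fields.

Two metrics are called homothetic if they are isometric up to scale. We use the slice theorem \cite{Ebin,IM} in the following form. For $r\ge s$, a smooth metric which is $H^{r+1}$-close to $g$ can be written as $c\varphi^*(g+h)$, where $c$ is close to $1$, the diffeomorphism $\varphi$ is $H^{r+1}$-close to the identity, and $h\in S$ is small in $H^r$. Moreover, if $h,h'\in S$ are small in $H^s$ and $g+h$ is homothetic to $g+h'$, then $h'=I^*h$ for an isometry $I$ of $g$.

We say that $g$ is \emph{stable} under the Ricci iteration if the following holds for every $C^\infty$ neighbourhood $U$ of $g$: each metric sufficiently $C^\infty$-close to $g$ is, after scaling, the first term of a Ricci iteration whose terms all lie in $U$ up to diffeomorphisms. We say that $g$ \emph{emits an ancient Ricci iteration} if some ancient Ricci iteration of non-Einstein metrics converges smoothly to $g$, up to diffeomorphisms, as $i\to-\infty$.

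\subsection{The Reduced Entropy}
The entropy $\nu(\gamma)$ of a metric $\gamma$ is the infimum of
$$\mathcal W(\gamma,f,\tau)=\int_M\big(\tau(R+|\nabla f|^2)+f-n\big)\,dm,\qquad dm=(4\pi\tau)^{-n/2}e^{-f}d\mu_\gamma,$$
over all $\tau>0$ and all $f$ with $\int dm=1$. It is invariant under homotheties. At $g$, the minimiser has $\tau=\frac12$ and $f$ constant. By Lemma 4.1 of \cite{Kro1}, the minimiser is unique and depends analytically on $\gamma$ in a $C^{2,\alpha}$ neighbourhood of $g$. It satisfies
\begin{equation}\label{EL}
\tau(2\Delta f-|\nabla f|^2+R)+f-n=\nu,\qquad \int dm=1,\qquad \tau\int(R+|\nabla f|^2)\,dm=\frac n2.
\end{equation}
The first variation of $\nu$ is
$$d\nu_\gamma(h)=-\tau\int\langle N(\gamma),h\rangle_\gamma\,dm,\qquad N(\gamma)=\Ric(\gamma)+\nabla^2f-\frac{\gamma}{2\tau}.$$
Define $\cN(\gamma)$ by $d\nu_\gamma(h)=-\langle\cN(\gamma),h\rangle$.

\begin{lem}\label{ent}
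For each $r\ge s$, the quantities $f\in H^r$, $\tau$, $\nu$ and $N,\cN\in H^{r-2}$ are analytic functions of $\gamma\in H^r$ near $g$, and
$$\|\cN-N\|_{r-2}\le C\|\gamma-g\|_r\|N\|_{r-2}.$$
Their derivatives at $g$ in a direction $h\in S$ satisfy $\tau'=0$, $f'=\frac12\tr h$ and $N'=\cN'=(L-1)h$.
\end{lem}
\begin{proof}
Linearising \eqref{EL} at $g$ gives
$$(\Delta+1)f'+\tfrac12R'+n\tau'=\nu',\qquad \fint\big(\tfrac12\tr h-f'\big)=n\tau',\qquad n\tau'+\tfrac12\fint R'=0.$$
The operator $\Delta+1$ is invertible by the Lichnerowicz eigenvalue estimate, so this system is invertible in $(f',\tau',\nu')$. The analytic Implicit Function Theorem therefore applies in $H^r$. The estimate holds because $\cN$ is obtained from $N$ by a bundle endomorphism which depends analytically on $(\gamma,f,\tau)$ and is the identity at $g$. The derivatives follow from the linearised system and \eqref{lin}.
\end{proof}

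Let $K\subset S$ be the finite-dimensional kernel of $L-1$, with the $L^2$ norm $|\cdot|$. Let $P$ be the orthogonal projection onto $K$, and let $K^\perp$ be the orthogonal complement of $K$ in $S^s$. By Lemma \ref{ent}, for small $x\in K$ there is a unique small $w(x)\in K^\perp$ such that
$$(\Pi-P)\cN(\gamma_x)=0,\qquad \gamma_x:=g+x+w(x).$$
For each $r$, the map $w$ is analytic into $H^r$ near $0$, and $w(x)=O(|x|^2)$. The \emph{reduced entropy} is the analytic function
$$\sigma(x)=\nu(\gamma_x)-\nu(g).$$
It satisfies $\sigma(x)=O(|x|^3)$ and $\nabla\sigma(x)=-\Pi\cN(\gamma_x)$.

\begin{lem}\label{grad}
For small $x\in K$, we have $\|N(\gamma_x)+\nabla\sigma(x)\|_{s-2}\le C|x||\nabla\sigma(x)|$.
\end{lem}
\begin{proof}
Write $\cN=\cN(\gamma_x)$. The invariance of $\nu$ gives
$$\langle\cN,g\rangle=-\langle\cN,\gamma_x-g\rangle,\qquad \langle\cN,\Lie_Xg\rangle=-\langle\cN,\Lie_X(\gamma_x-g)\rangle$$
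for every $X$. Integrating by parts, we find $|\langle\cN,g\rangle|+\|\delta\cN\|_{s-3}\le C|x|\|\cN\|_{s-2}$. The left side controls the last two components of $\cN$ in \eqref{split}, and the first component is $-\nabla\sigma$. Hence $\|\cN+\nabla\sigma\|_{s-2}\le C|x|\|\cN\|_{s-2}$. This implies $\|\cN\|_{s-2}\le C|\nabla\sigma|$ for small $x$, and Lemma \ref{ent} completes the proof.
\end{proof}

\begin{lem}\label{max}
The metric $g$ is a local maximum of $\nu$ if and only if $\Sigma\subset[1,\infty)$ and $\sigma$ has a local maximum at $0$.
\end{lem}
\begin{proof}
The conditions are necessary, because the Hessian of $\nu$ on $S$ is $-(L-1)$. For the converse, the slice theorem allows us to consider only metrics $\gamma_x+y$ with $y\in K^\perp$. Since $\langle\cN(\gamma_x),y\rangle=0$,
$$\nu(\gamma_x+y)-\nu(g)=\sigma(x)-\int_0^1(1-t)\langle d\cN_{\gamma_x+ty}(y),y\rangle\,dt.$$
For $\gamma$ close to $g$, the operator $d\cN_\gamma-d\cN_g$ is $L^2$-symmetric and is small from $H^s$ to $H^{s-2}$. By duality and interpolation, it is small from $H^1$ to $H^{-1}$. Since $\langle(L-1)y,y\rangle\ge C^{-1}\|y\|_1^2$, the integral is non-negative.
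\end{proof}

\section{Stability of the Ricci Iteration and Perelman's Entropy}
We can now state our main result.
\begin{thm}\label{MT}
Let $(M,g)$ be a closed Einstein manifold with $\Ric(g)=g$, and assume the following:

(a) Neither $0$ nor $-1$ lies in $\Sigma$.

(b) The number $2$ is not an eigenvalue of $-\Delta$ on functions.

\noindent Then:

(i) If $\Sigma\cap(-1,1)=\emptyset$ and $\sigma$ has a local maximum at $0$, then $g$ is stable under the Ricci iteration. Moreover, for each smooth metric $g_0$ close to $g$, there are $c>0$ and a Ricci iteration with $g_1=cg_0$ which converges smoothly to an Einstein metric, without modification by diffeomorphisms.

(ii) In all other cases, $g$ is not stable, and it emits an ancient Ricci iteration.
\end{thm}

\begin{cor}\label{MC}
Assume (b). If $g$ is a local maximum of $\nu$, then the conclusions of (i) hold. If $\Sigma\subset(-1,\infty)\setminus\{0\}$, the following are equivalent: $g$ is stable under the Ricci iteration; $g$ is a local maximum of $\nu$; $g$ is dynamically stable under the normalised Ricci flow.
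\end{cor}

The corollary follows from Theorem \ref{MT} and Lemma \ref{max}. The equivalence of its last two conditions is given by Theorems 1.2 and 1.3 of \cite{Kro1}.

\begin{rem}
The condition $0\notin\Sigma$ is the one used in \cite{DeT,BH} to invert the Ricci curvature. Condition (b) removes the borderline case which is also left out of Theorems 1.4 and 1.5 of \cite{Kro2}; we return to it in Section 4. We do not treat the case $-1\in\Sigma$.
\end{rem}

The proof has three parts. In Subsection \ref{IM}, we represent the iteration by a map $F$ on the slice. In Subsection \ref{LF}, we compare $F$ with a gradient step for $\sigma$ and obtain a Lyapunov function. In Subsection \ref{DS}, we deduce the theorem.

\subsection{The Iteration Map}\label{IM}
In this subsection we assume only that $0\notin\Sigma$. The map below is a variant of the one in \cite{BH}. We solve for the metric, the diffeomorphism and the scale together. Define
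$$\Psi:S^s\times\cV^{s-1}\times\R\times S^s\to H^{s-2},\qquad \Psi(k,X,c;h)=\Ric(g+k)-c\,e_X^*(g+h)$$
near $(0,0,1;0)$.

\begin{lem}\label{F}
On a ball $B\subset S^s$ about $0$, there is a $C^2$ map $h\mapsto(F(h),X(h),c(h))$ which gives the only zero of $\Psi(\cdot\,;h)$ near $(0,0,1)$. The map $F$ commutes with isometries of $g$, and satisfies $F(0)=0$ and $dF_0=L^{-1}$. Near $(0,0,1;0)$,
\begin{equation}\label{res}
\|k-F(h)\|+\|X-X(h)\|_{s-1}\le C\|\Psi(k,X,c;h)\|_{s-2}.
\end{equation}
\end{lem}
\begin{proof}
For $r>n/2+1$, composition of $H^{r+2}$ functions with $H^r$ diffeomorphisms is a $C^2$ map into $H^r$ \cite{IKT}. Taking $r=s-2$, we see that $\Psi$ is $C^2$. Its derivative in the first three variables is
$$(k,X,c')\mapsto Lk-\tfrac12\nabla^2\tr k-\Lie_Xg-c'g.$$
This is triangular with respect to \eqref{split}, and is an isomorphism because $0\notin\Sigma$. All of the claims follow from the Implicit Function Theorem.
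\end{proof}

\begin{lem}\label{reg}
If $B$ is small and $h\in B\cap H^r$ with $r\ge s$, then $F(h)$ and $X(h)$ lie in $H^{r+1}$, with norms bounded in terms of $r$ and $\|h\|_r$.
\end{lem}
\begin{proof}
Put $k=F(h)$ and $\varphi=e_{X(h)}$. As observed in \cite{Ham84}, the contracted Bianchi identity says that $\varphi:(M,g+k)\to(M,g+h)$ is harmonic. Suppose that $k\in H^j$ and $\varphi\in H^{j-1}$, where $s\le j\le r$. The Christoffel symbols of both metrics lie in $H^{j-1}$. Two applications of elliptic regularity to the harmonic map equation give $\varphi\in H^{j+1}$. Since $\delta k=0$, it follows that
$$\Ric(g+k)+\delta^*\delta k=c(h)\varphi^*(g+h)\in H^j.$$
At $k=0$, the left side has the invertible principal symbol $\kappa\mapsto\frac12(|\xi|^2\kappa+(\tr\kappa)\,\xi\otimes\xi)$. It is therefore elliptic for small $k$, and we obtain $k\in H^{j+1}$. Each step comes with an estimate, and the lemma follows by induction on $j$.
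\end{proof}

Thus a point which is preceded by $r$ points of an orbit in $B$ obeys a universal $H^r$ bound. We will use the following consequence. Fix a small $\epsilon>0$, and suppose that there are orbits which start arbitrarily close to $0$ and leave $\{\|h\|\le\epsilon\}$. Their exit times tend to infinity. Re-index each orbit so that it first exits at time $0$. Then a subsequence converges smoothly, at each index, to an orbit $\{h_i\}_{i\le0}$ with $\|h_0\|\ge\epsilon$. We call this a \emph{limit orbit}.

Every smooth orbit $h_{i+1}=F(h_i)$ produces a Ricci iteration. Indeed, choose diffeomorphisms with $\psi_{i+1}=e_{X(h_i)}^{-1}\circ\psi_i$, and put
\begin{equation}\label{lift}
g_i=c(h_i)\,\psi_i^*(g+h_i).
\end{equation}
Then $\Ric(g_{i+1})=c(h_i)\psi_{i+1}^*e_{X(h_i)}^*(g+h_i)=g_i$.

\begin{lem}\label{esc}
Suppose that $B$ is small and contains an orbit $\{h_i\}_{i\le0}$ of $F$, with $h_0\ne0$ and $h_i\to0$ as $i\to-\infty$. Then $g$ emits an ancient Ricci iteration and is not stable.
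\end{lem}
\begin{proof}
By Lemma \ref{reg} and interpolation, the $h_i$ are smooth and tend to $0$ smoothly. Hence \eqref{lift} is an ancient iteration which converges to $g$ up to diffeomorphisms. No $h_i$ vanishes, since $F(0)=0$. If some $g_i$ were Einstein, all earlier terms would be homothetic to it. The slice theorem would then give $\|h_j\|=\|h_i\|$ for all $j<i$, which is false.

Next, we claim the following for every metric $\gamma$ in a small $C^\infty$ neighbourhood $U$ of $g$: if $\Ric(\gamma)$ is homothetic to $g+h$ for a smooth $h\in B$, then $\gamma$ is homothetic to $g+F(h)$. By the slice theorem, we may assume that $\gamma=g+k$ with $k\in S$ small in $H^{s+3}$. A second application gives $\Ric(g+k)=c\,e_X^*(g+h')$ with $X\in\cV^{s-1}$, $h'\in S$ and $c-1$ all small. Then $k=F(h')$ by Lemma \ref{F}, and $h'=I^*h$ for an isometry $I$. So $k=I^*F(h)$, which proves the claim.

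Shrink $U$ so that it contains no metric homothetic to $g+h_0$. Suppose that a Ricci iteration starts at a multiple of some $g+h_i$ and stays in $U$ up to diffeomorphisms. By the claim, its successive terms are homothetic to $g+h_{i+1},\dots,g+h_0$, which is a contradiction. Hence $g$ is not stable.
\end{proof}

\subsection{A Lyapunov Function}\label{LF}
We now assume (a) and (b). Write each small $h\in S^s$ as $h=x+w(x)+y$ with $x\in K$ and $y\in K^\perp$, and set
$$\rho(h)=|\nabla\sigma(x)|+\|y\|.$$
The point of the next lemma is that the errors are small compared with $\rho$, whatever the order to which $\sigma$ vanishes.

\begin{lem}\label{step}
Let $(x',y')$ be the coordinates of $F(h)$. Then
$$x'=x+\nabla\sigma(x)+O(\|h\|\rho),\qquad y'=L^{-1}y+O(\|h\|\rho),\qquad \|X(h)\|_{s-1}\le C\rho.$$
In particular, $\|F(h)-h\|\le C\rho(h)$ and $\rho(F(h))\le C\rho(h)$.
\end{lem}
\begin{proof}
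Let $f$, $\tau$ and $N$ be associated with $\gamma=\gamma_x$. The trace of an element of $K$ satisfies $\Delta v=-2v$, so it vanishes by (b). Lemma \ref{grad} therefore gives $\|\tr_\gamma N\|_{s-2}\le C|x||\nabla\sigma|$. Combining the first equation of \eqref{EL} with $\tr_\gamma N=R+\Delta_\gamma f-n/(2\tau)$, we obtain
$$\Delta_\gamma f-|\nabla f|_\gamma^2+f/\tau=-\tr_\gamma N+\text{constant}.$$
Put $f_0=f-\fint f$. Up to a constant, the left side is $(\Delta+2)f_0+O(|x|\|f_0\|_s)$ in $H^{s-2}$. We project onto functions of mean zero and use (b) again to get $\|f_0\|_s\le C|x||\nabla\sigma|$.

Now $\Ric(\gamma)=\gamma/(2\tau)-\nabla^2f+N$ and $2\tau=1+O(|x|)$. By Lemma \ref{grad},
$$\Ric(\gamma_x)=\frac1{2\tau}\big(\gamma_x-\nabla\sigma(x)\big)+O(|x||\nabla\sigma|)\quad\text{in }H^{s-2}.$$
Put $h^\circ=x+w(x)-\nabla\sigma(x)$. Applying \eqref{res} with $k=x+w(x)$, $X=0$ and $c=1/(2\tau)$ gives
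$$\|F(h^\circ)-x-w(x)\|+\|X(h^\circ)\|_{s-1}\le C|x||\nabla\sigma|.$$
We have $h-h^\circ=y+\nabla\sigma$, and $F$ and $X$ are $C^2$. Hence $\|X(h)\|_{s-1}\le C\rho$ and
$$F(h)=x+w(x)+L^{-1}(y+\nabla\sigma)+O(\|h\|\rho).$$
The lemma follows, because $L^{-1}\nabla\sigma=\nabla\sigma$ and $w(x')-w(x)=O(\|h\|\rho)$.
\end{proof}

Split $y=y_++y_-$, where $y_+$ is the component in the eigenspaces of $L$ with eigenvalues in $(-1,1)$. By (a), there is $q<1$ such that $\|L^{-1}y_+\|\ge q^{-1}\|y_+\|$ and $\|L^{-1}y_-\|\le q\|y_-\|$. Define
$$V(h)=\sigma(x)+\|y_+\|^2-\|y_-\|^2.$$
The last part of the next lemma is the usual length estimate for discrete gradient methods; compare \cite{AMA}.

\begin{lem}\label{lyap}
There are $\kappa>0$ and $\beta\in(0,\frac12)$ such that, for small $h$,
\begin{equation}\label{mono}
V(F(h))-V(h)\ge\kappa\rho(h)^2,\qquad |V(h)|^{1-\beta}\le C\rho(h).
\end{equation}
If $V(h)$ and $V(F(h))$ are both non-positive or both non-negative, then
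\begin{equation}\label{len}
\rho(h)\le C\,\big||V(F(h))|^\beta-|V(h)|^\beta\big|.
\end{equation}
\end{lem}
\begin{proof}
The Hessian of $\sigma$ is $O(|x|)$, so Lemma \ref{step} gives
$$V(F(h))-V(h)\ge|\nabla\sigma|^2+(q^{-2}-1)\|y_+\|^2+(1-q^2)\|y_-\|^2-C\|h\|\rho^2.$$
This proves the first inequality. The second follows from the \L ojasiewicz inequality $|\sigma|^{1-\beta}\le C|\nabla\sigma|$, which holds near $0$ for some $\beta\in(0,\frac12)$ because $\sigma$ is analytic \cite{Loj}.

For \eqref{len}, assume that $\rho(h)>0$, and let $v$ be the larger of $|V(h)|$ and $|V(F(h))|$. Since $\rho(F(h))\le C\rho(h)$, we have $v^{1-\beta}\le C\rho(h)$. By the Mean Value Theorem, the difference in \eqref{len} is at least $\beta v^{\beta-1}\kappa\rho(h)^2\ge C^{-1}\rho(h)$.
\end{proof}

\subsection{Stability and Instability}\label{DS}
\begin{proof}[Proof of Theorem \ref{MT}]
Along an orbit, write $V_i=V(h_i)$ and $\rho_i=\rho(h_i)$.

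In case (i), $V\le0$ near $0$. By the slice theorem, we may take $g_0=g+h_1$ with $h_1\in S$ small. For as long as the orbit of $h_1$ stays in a fixed small ball, \eqref{len} telescopes and gives
$$\sum_{j\ge i}\|h_{j+1}-h_j\|\le C\sum_{j\ge i}\rho_j\le C|V_i|^\beta.$$
If $h_1$ is small enough, the orbit therefore never leaves this ball. It converges in $H^s$, and $\sup_i\|h_i\|\to0$ as $h_1\to0$. By Lemma \ref{reg}, $h_i$ and $X(h_i)$ are bounded in each $H^r$ in terms of $\|h_1\|_r$. Interpolation and \eqref{lift} show that $g$ is stable, and that $h_i$ converges smoothly.

It remains to show that the diffeomorphisms in \eqref{lift}, with $\psi_1=\mathrm{id}$, converge. By \eqref{mono}, $|V_i|-|V_{i+1}|\ge C^{-1}|V_i|^{2-2\beta}$, so $|V_i|\le Ci^{-1/(1-2\beta)}$. Hence $\sum_{j\ge i}\rho_j\le Ci^{-\alpha}$, where $\alpha=\beta/(1-2\beta)$. Fix $p$ with $1/(1+\alpha)<p<1$. H\"older's inequality gives
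$$\sum_{2^l\le j<2^{l+1}}\rho_j^p\le C\,2^{l(1-p-\alpha p)},$$
so $\sum_j\rho_j^p<\infty$. Interpolating between Lemmas \ref{step} and \ref{reg}, we find $\|X(h_j)\|_r\le C_r\rho_j^p$ for every $r$. Thus the distances from $e_{X(h_j)}^{\pm1}$ to the identity are summable in every $C^r$. By the chain rule and induction on $r$, the compositions $\psi_i$ converge smoothly to a diffeomorphism. So $g_i$ converges smoothly, and the limit is Einstein by \eqref{RI}.

In case (ii), there are points $h_1$ arbitrarily close to $0$ with $V(h_1)>0$. Fix a small $\epsilon>0$. The orbit of such a point must leave $\{\|h\|\le\epsilon\}$. Otherwise $V_i$ would be bounded, and \eqref{mono} would give $\rho_i\to0$ and then $V_i\to0$, although $V_i\ge V_1>0$. Up to the exit time, \eqref{len} gives $\|h_i\|\le\|h_1\|+CV_i^\beta$. Letting $h_1\to0$, we obtain a limit orbit $\{h_i\}_{i\le0}$ with $V_i\ge0$ and $\|h_i\|\le CV_i^\beta$. On this orbit, \eqref{mono} shows that $\rho_i\to0$ and $V_i\to0$ as $i\to-\infty$. Hence $h_i\to0$, and Lemma \ref{esc} applies.
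\end{proof}

\section{Instability of K\"ahler-Einstein Metrics}
Condition (b) fails on each K\"ahler-Einstein manifold with non-zero holomorphic vector fields. The potential $f$ is then of first order in $x$, and the iteration moves $\gamma_x$ by a diffeomorphism which is much larger than $\nabla\sigma$. We show that the quadratic error from this diffeomorphism is orthogonal to $K$. Let $\sigma_3$ be the cubic term in the Taylor series of $\sigma$.

\begin{thm}\label{KE}
Let $(M,g)$ be a closed K\"ahler-Einstein manifold of real dimension $n\ge4$, with $\Ric(g)=g$ and $\Sigma\subset[1,\infty)$. If $\sigma_3\ne0$, then $g$ is not stable under the Ricci iteration, and it emits an ancient Ricci iteration. This is the case whenever there is a function $u$ with $\Delta u=-2u$ and $\fint u^3\ne0$.
\end{thm}

By Lemma \ref{F}, we can write $F(h)=L^{-1}h+Q(h)+o(\|h\|^2)$ with $Q$ quadratic.

\begin{lem}\label{quad}
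Under the assumptions of Theorem \ref{KE}, $PQ(x)=\nabla\sigma_3(x)$ for all $x\in K$.
\end{lem}
\begin{proof}
For $x\in K$, put $Y=-\frac14\nabla\tr x$. We first show that
\begin{equation}\label{orth}
P(\Lie_Y\Lie_Yg)=0.
\end{equation}
By Matsushima's theorem \cite{Bes}, each solution of $\Delta v=-2v$ has a holomorphic gradient, or equivalently a Hessian which is invariant under the complex structure $J$. In particular, $Y$ is holomorphic. So $\Lie_Y\Lie_Yg$ is $J$-invariant, and its associated $(1,1)$-form is $\Lie_Y\Lie_Y\omega$, where $\omega$ is the K\"ahler form. This form is exact. By the $\partial\bar\partial$-lemma, $\Lie_Y\Lie_Yg$ is the $J$-invariant part of $\nabla^2\chi$ for some function $\chi$.

The operator $L$ commutes with taking $J$-invariant parts. Hence the component of $\Lie_Y\Lie_Yg$ in the kernel of $L-1$ is the $J$-invariant part of $\nabla^2v$, where $v$ is the component of $\chi$ with $\Delta v=-2v$. This is $\nabla^2v$ itself, which is orthogonal to $S$. We have proved \eqref{orth}.

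Let $(f,\tau)$ be associated with $\gamma_x$. By Lemma \ref{ent}, $-\tau\nabla f=Y+Y_2$, where $Y_2=O(|x|^2)$. By Lemma \ref{grad},
\begin{equation}\label{e1}
2\tau\Ric(\gamma_x)=\gamma_x+\Lie_Y\gamma_x-\nabla\sigma_3(x)+\Lie_{Y_2}g+O(|x|^3).
\end{equation}
Put $h=x+w(x)-\nabla\sigma_3(x)-\frac12\Pi\Lie_Y\Lie_Yg$. Let $X=Y+X_2$, where $X_2\in\cV^{s-1}$ is $O(|x|^2)$; note that $Y\in\cV^{s-1}$ because it is a gradient. Taylor expansion in $H^{s-2}$ gives
\begin{equation}\label{e2}
e_X^*(g+h)=\gamma_x+\Lie_Y\gamma_x-\nabla\sigma_3(x)+\Lie_{X_2}g+\tfrac12(1-\Pi)\Lie_Y\Lie_Yg-\tfrac12\Lie_{\nabla_YY}g+o(|x|^2).
\end{equation}
The explicit terms of \eqref{e1} and \eqref{e2} differ by a tensor of size $O(|x|^2)$ in the last two summands of \eqref{split}. We can therefore choose $X_2$ and $c=1/(2\tau)+O(|x|^2)$ so that $\Psi(x+w(x),X,c;h)=o(|x|^2)$. Then \eqref{res} gives $PF(h)=x+o(|x|^2)$. On the other hand, \eqref{orth} gives
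$$PF(h)=Ph+PQ(x)+o(|x|^2)=x-\nabla\sigma_3(x)+PQ(x)+o(|x|^2).$$
Comparing the two expressions proves the lemma.
\end{proof}

The next lemma is the third variation formula of \cite{Kro2,KS}. We include a short derivation.

\begin{lem}\label{cubic}
If $\Delta u=-2u$, then $k=2(ug+\nabla^2u)$ lies in $K$, and $\sigma_3(k)=\frac43(n-2)\fint u^3$.
\end{lem}
\begin{proof}
The first claim follows from $\delta\nabla^2u=-d\Delta u-du=du$ and the identities for $L$. The metrics $e^{2tu}g$ have initial velocity $k-\Lie_{\nabla u}g$, so they are homothetic to metrics $g+tk+O(t^2)$ in $g+S$. Hence
$$\nu(e^{2tu}g)=\nu(g)+\sigma_3(k)t^3+O(t^4).$$
By Lemma \ref{ent}, the minimiser for $e^{2tu}g$ is within $O(t^2)$ of the normalised pair given by $\tau=\frac12$ and $f=(n-2)tu+\text{constant}$. Evaluating $\mathcal W$ on this pair therefore gives $\nu$ up to $O(t^4)$. With $A=\fint e^{2tu}$, the value is
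$$\frac1{2A}\Big(n-2(n-2)t^2\fint u^2\Big)+\frac{(n-2)t}{A}\fint ue^{2tu}+\log A+\text{constant}.$$
The coefficient of $t^3$ is $\big(-\frac{2n}3+2(n-2)+\frac43\big)\fint u^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
The last assertion follows from Lemma \ref{cubic}, so assume that $\sigma_3\ne0$. Since $\sigma_3$ is odd, its maximum on the unit sphere of $K$ is positive. Choose a regular value $a$ of $\sigma_3$ on this sphere which lies strictly between $0$ and the maximum.

In this proof we use the linear coordinates $h=x+y$ with $x=Ph$. We write $\xi=x/|x|$, and use primes for the coordinates of $F(h)$. Consider the set
$$\mathcal C=\{h:\ x\ne0,\ \|y\|\le D|x|^2,\ \sigma_3(\xi)\ge a\}.$$
On $\mathcal C$, Lemma \ref{quad} gives $x'=x+\nabla\sigma_3(x)+o(|x|^2)$ as $x\to0$. If $\nabla^T$ denotes the gradient on the sphere, then
$$|x'|=|x|+\big(3\sigma_3(\xi)+o(1)\big)|x|^2,\qquad \sigma_3(\xi')=\sigma_3(\xi)+\big(|\nabla^T\sigma_3(\xi)|^2+o(1)\big)|x|.$$
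Near the level $a$, the gradient $\nabla^T\sigma_3$ is bounded away from zero, so $\sigma_3(\xi')>\sigma_3(\xi)$ there. Away from this level, a change of size $O(|x|)$ cannot reach it. Thus $\sigma_3(\xi')\ge a$ for small $x$.

Since $\Sigma\subset[1,\infty)$, we also have $\|y'\|\le q\|y\|+C_1|x|^2$ for small $x$, where $q<1$ and $C_1$ do not depend on $D$. If $D>C_1/(1-q)$, it follows that $\|y'\|\le D|x'|^2$.

So for some $\epsilon>0$, the map $F$ sends $\mathcal C\cap\{\|h\|\le\epsilon\}$ into $\mathcal C$, and $|x'|\ge|x|+2a|x|^2$ on this set. Orbits which start in $\mathcal C$ must therefore leave $\{\|h\|\le\epsilon\}$, and we obtain a limit orbit $\{h_i\}_{i\le0}$. It satisfies $\|y_i\|\le D|x_i|^2$ and $|x_{i+1}|\ge|x_i|+2a|x_i|^2$. Hence $h_i\to0$ as $i\to-\infty$, and Lemma \ref{esc} completes the proof.
\end{proof}

\section{Global Convergence on Spheres}
In this section, the initial metric need not be close to an Einstein metric.
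\begin{thm}\label{GC}
Let $g_0$ be a smooth $SO(n)$-invariant metric of positive Ricci curvature on $\mathbb S^n$, where $n\ge3$. Then there are $c>0$ and a Ricci iteration $\{g_i\}_{i=1}^\infty$ of invariant metrics with $g_1=cg_0$ which converges to a round metric. The convergence is exponential in every $C^r$ norm.
\end{thm}

Put $m=n-1$, and let $\bar g$ be the unit metric on $\mathbb S^m$. An invariant metric has the form $h=dt^2+a(t)^2\bar g$ with $t\in[0,\ell]$. Its sectional curvatures are $K_1=-a''/a$ and $K_2=(1-a'^2)/a^2$, and
\begin{equation}\label{ric}
\Ric(h)=mK_1\,dt^2+\big(K_1+(m-1)K_2\big)a^2\bar g.
\end{equation}
Suppose that $\Ric(h)>0$. Then $a$ is strictly concave, so it has a unique maximum point $t_*$, and both $K_1$ and $K_2$ are positive. We measure pinching by the function $z_h=K_1/K_2$, which equals $1$ at the poles. We also set
$$Z(z)=\frac{z(m-1+z)}m.$$

The prescribed Ricci curvature equation was studied under symmetry in \cite{Ham84,CD}, and the use of a first order equation in the next lemma is in the spirit of that work. The main new estimate is Lemma \ref{pinch}.

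\begin{lem}\label{exist}
If $\Ric(h)>0$, there are $c>0$ and an increasing diffeomorphism $\theta:[0,\ell]\to[0,\pi]$ such that
\begin{equation}\label{ode}
\theta'=\sqrt{cz/m},\qquad z:=\frac{ca^2}{\sin^2\theta}-(m-1)>0.
\end{equation}
Moreover, there is a smooth invariant metric $\gamma$ with $\Ric(\gamma)=ch$ and $z_\gamma=z$.
\end{lem}
\begin{proof}
While $\theta<\pi/2$, equation \eqref{ode} is equivalent to
\begin{equation}\label{zode}
az'=2(m-1+z)\Big(a'-\cos\theta\sqrt{Z(z)}\Big),\qquad \cos\theta=\sqrt{1-\frac{ca^2}{m-1+z}}.
\end{equation}
Near $(t,z)=(0,1)$, this has the form $tz'=G(t^2,z)$ with $G$ smooth, $G(0,1)=0$ and $\partial_zG(0,1)=-(m+1)$. The planar vector field $(2v,G(v,z))$ thus has a saddle at $(0,1)$. Its unstable manifold gives a solution $z$ which is a smooth function of $(t^2,c)$, with $z(0)=1$. We continue the corresponding solution of \eqref{ode} for as long as $z>0$ and $\theta\le\pi/2$, and call it the left solution. By reflection, there is also a right solution with $\theta(\ell)=\pi$ and $\theta\ge\pi/2$.

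If the left solution first reaches $z=0$ at $t_0$, then $0\ge z'(t_0)=2(m-1)a'(t_0)/a(t_0)$ by \eqref{zode}. Hence
\begin{equation}\label{t0}
t_0\ge t_*.
\end{equation}
The opposite inequality holds for the right solution.

Let $\mathcal U$ be the set of those $c$ for which the left and right solutions reach $\pi/2$, with $z>0$, at times $t_1<t_2$. This set is open. It contains all large $c$, by \eqref{t0} and the inequality $z\ge ca^2-(m-1)$. Its elements satisfy $ca(t_*)^2>m-1$. Let $c_0>0$ be the infimum of its unbounded component.

Let $c$ decrease to $c_0$. The solutions are uniformly Lipschitz, so along a subsequence they converge to $C^1$ solutions on intervals $[0,t_1]$ and $[t_2,\ell]$. These satisfy $z\ge0$, $t_1\le t_2$ and $\theta(t_1)=\theta(t_2)=\pi/2$. We claim that $z>0$ on both intervals. By symmetry, it is enough to exclude a first zero $t_0\le t_1$ of the left solution. At such a zero,
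$$c_0a(t_0)^2=(m-1)\sin^2\theta(t_0)\le m-1\le c_0a(t_2)^2.$$
Since $t_*\le t_0\le t_2$ and $a$ decreases strictly after $t_*$, we get $t_0=t_1=t_2$ and $c_0a(t_2)^2=m-1$. So the right solution also has a zero, which forces $t_2\le t_*$. Thus $t_2=t_*$, and $c_0a^2\le m-1$ everywhere. But then $z\le(m-1)\cot^2\theta$, so $\theta'\le C(\pi/2-\theta)$ near $t_1$. The left solution then cannot reach $\pi/2$ in finite time, which proves the claim.

As $c_0\notin\mathcal U$, we must have $t_1=t_2$. The two solutions therefore join to give a solution of \eqref{ode} with $c=c_0$.

Define a positive function $b$ and a coordinate $r$ by
$$\frac{db}b=\frac{\cot\theta}z\,d\theta,\qquad dr=\frac b{z\sin\theta}\,d\theta,$$
and put $\gamma=dr^2+b^2\bar g$. At $t=0$, the function $z$ is even with $z(0)=1$, and $\theta$ is odd. Hence $b$ and $r$ are smooth and odd there, with the same positive derivative. The other pole is treated in the same way, so $\gamma$ is smooth. Since $db/dr=\cos\theta$, the curvatures of $\gamma$ are $K_1=z\sin^2\theta/b^2$ and $K_2=\sin^2\theta/b^2$. By \eqref{ric} and \eqref{ode},
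\begin{equation}\label{rich}
\Ric(\gamma)=\frac mz\,d\theta^2+(m-1+z)\sin^2\theta\,\bar g=ch.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{pinch}
The metric $\gamma$ of Lemma \ref{exist} satisfies
$$\min z_h\le Z(\min z_\gamma),\qquad Z(\max z_\gamma)\le\max z_h.$$
\end{lem}
\begin{proof}
Scale $h$ so that $c=1$. Then $a=\sin\theta\sqrt{m-1+z}$ and $\theta'=\sqrt{z/m}$. At an interior critical point of $z$ we have $\theta''=0$, so
$$a'=\cos\theta\sqrt Z,\qquad -aa''=\sin^2\theta\,\big(Z-\tfrac12z''\big),$$
where $Z=Z(z)$. At such a point,
$$z_h=\frac{\sin^2\theta}{1-Z\cos^2\theta}\,\big(Z-\tfrac12z''\big),$$
and the denominator equals $1-a'^2>0$.

If $\min z<1$, the minimum is interior. There $z''\ge0$ and $Z<1$, so the fraction is at most $1$ and $z_h\le Z$. If $\max z>1$, then at the maximum $z''\le0$ and the fraction is at least $1$, so $z_h\ge Z$. If either extremum equals $1$, the corresponding inequality holds because $z_h=1$ at the poles.
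\end{proof}

\begin{proof}[Proof of Theorem \ref{GC}]
The metric produced by Lemma \ref{exist} again has positive Ricci curvature. We can thus apply the lemma repeatedly, and after scaling we obtain a Ricci iteration with $g_1=cg_0$. Put $\epsilon_i=\max|z_{g_i}-1|$ and $z_*=\min z_{g_1}>0$. Since $Z(z)\le z$ on $(0,1]$, Lemma \ref{pinch} gives $z_{g_i}\ge z_*$ for all $i$. Since $Z(z)-1=(z-1)(z+m)/m$, it also gives
$$\epsilon_{i+1}\le\frac m{m+z_*}\,\epsilon_i.$$
So $\epsilon_i$ decays exponentially. It remains to deduce smooth convergence, and we may assume that $i$ is large.

Write $g_i=dr^2+b^2\bar g$ with $db/dr=\cos\theta$, as above. Let $x$ be the conformal coordinate with $dx=dr/b$ and $x=0$ at $\theta=\pi/2$. Put $\tilde x=\log\tan(\theta/2)$. Then $d\tilde x=z\,dx$, so $|\tilde x-x|\le\epsilon_i|x|$. We also have $\sin\theta=\sech\tilde x$ and $d\log b/dx=-\tanh\tilde x$. Applying \eqref{rich} to $g_{i+1}$ shows that $\max b=\sqrt m\,(1+O(\epsilon_i))$. Integration gives
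$$b=\sqrt m\,(1+O(\epsilon_i))\sech x$$
uniformly in $x$.

Let $g_*=m\sech^2x\,(dx^2+\bar g)$ be the round metric with $\Ric(g_*)=g_*$. Near $r=0$, the function $x-\log r$ is smooth and even, and the analogous statement holds at the other pole. So the coordinate $x$ defines a smooth equivariant diffeomorphism $\chi_i$ with
$$g_i=\chi_i^*\gamma_i,\qquad \gamma_i=u_i^{4/(n-2)}g_*,\qquad u_i=1+O(\epsilon_i).$$
The scalar curvature is
$$R(\gamma_i)=m(m-1+2z)\frac{\sin^2\theta}{b^2}=n\exp\big(O(\epsilon_i(1+|x|))\big).$$
The volume form of $g_*$ decays like $e^{-n|x|}$, so $\|R(\gamma_i)-n\|_{L^{2n}}\le C\epsilon_i$. The equation
\begin{equation}\label{yam}
-\frac{4(n-1)}{n-2}\Delta_{g_*}u_i+nu_i=R(\gamma_i)\,u_i^{(n+2)/(n-2)}
\end{equation}
now gives $\|u_i-1\|_{W^{2,2n}}\le C\epsilon_i$. In particular, the metrics $\gamma_i$ are bounded in $C^{1,1/2}$.

The maps $\varphi_i=\chi_i\circ\chi_{i+1}^{-1}$ satisfy $\Ric(\gamma_{i+1})=\varphi_i^*\gamma_i$. They are therefore harmonic from $\gamma_{i+1}$ to $\gamma_i$, and $|d\varphi_i|^2=R(\gamma_{i+1})$ is bounded in $L^{2n}$. Hence they are equicontinuous, and the harmonic map equation bounds them in $W^{2,2n}$.

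We can now bootstrap. If the metrics $\gamma_i$ are bounded in $C^{j,1/2}$ for some $j\ge1$, then Schauder estimates bound $\varphi_i$ in $C^{j+1,1/2}$. This bounds $R(\gamma_{i+1})$ in $C^{j,1/2}$, and \eqref{yam} bounds $\gamma_{i+1}$ in $C^{j+2,1/2}$. Thus $\gamma_i$ and $\varphi_i$ are bounded in every $C^j$. By interpolation, $\gamma_i\to g_*$ exponentially in every $C^j$.

It follows that $\varphi_i^*g_*\to g_*$ exponentially. Since $\varphi_i$ fixes the poles and preserves each meridian, it converges exponentially to the identity in $C^0$, and hence in every $C^j$. The diffeomorphisms $\chi_{i+1}=\varphi_i^{-1}\circ\chi_i$ therefore converge exponentially to a diffeomorphism $\chi$, and $g_i\to\chi^*g_*$.
\end{proof}

\section{Examples}
Each of the spaces below is neutrally linearly stable for $\nu$ \cite{CH}. In our notation, this means that $1\in\Sigma\subset[1,\infty)$. Their stability under the Ricci iteration is therefore not decided by the linearisation.

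\subsection{Complex Projective Space}
Scale the Fubini-Study metric on $\mathbb{CP}^N$ so that $\Ric(g)=g$. In homogeneous coordinates, the function $v=|z_0|^2/|z|^2$ has moments $\fint v^j=j!\,N!/(N+j)!$. The function $u=v-1/(N+1)$ satisfies $\Delta u=-2u$, and
$$\fint u^3=\frac{2N(N-1)}{(N+1)^3(N+2)(N+3)}.$$
Theorem \ref{KE} therefore proves the conjecture made in Section 5.2 of \cite{BH}.
\begin{cor}
For each $N\ge2$, the Fubini-Study metric on $\mathbb{CP}^N$ is not stable under the Ricci iteration, and it emits an ancient Ricci iteration.
\end{cor}

\subsection{Complex Grassmannians}
Consider the Grassmannian of $p$-planes in $\mathbb C^N$ with $N\ne2p$. Hall, Murphy and Waldron \cite{HMW} found a function on it with $\Delta u=-2u$ and $\fint u^3\ne0$. By Theorem \ref{KE}, this space is not stable under the Ricci iteration.

\subsection{The Spaces $SU(N)/SO(N)$}
For $N\ge3$, the first non-zero eigenvalue of $-\Delta$ on $SU(N)/SO(N)$ is $2(N-1)(N+2)/N^2>2$ \cite{CH}. So conditions (a) and (b) hold, and $K$ consists of infinitesimal Einstein deformations. Hall, Schwahn and Semmelmann \cite{HSS} showed that the symmetric metric is not a local maximum of $\nu$. By Lemma \ref{max} and Theorem \ref{MT}, it is not stable under the Ricci iteration, and it emits an ancient Ricci iteration.

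\end{document}
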